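# On the localization of vertex-reinforced random walk on trees of unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linearly vertex-reinforced random walk has almost surely finite range on trees of bounded degree. We show that the degree growth at which this fails is logarithmic. If the vertices at level $n$ have at least $\varepsilon\log n$ children, for some $\varepsilon>0$, the walk is transient with positive probability. If they have $o(\log n/\log\log\log n)$ children, its range is almost surely finite. On spherically symmetric trees with at least two children per vertex, the triple logarithm can be replaced by any iterated logarithm.

## 1 Introduction

Vertex-reinforced random walk (VRRW), introduced by Pemantle [P92], is known for getting stuck. On $\mathbb Z$ its range is finite [PV99], and it ends up on five sites [T04]. Volkov [V01] proved that the range is finite with positive probability on every locally finite tree, and almost surely on trees of bounded degree. Traps on general graphs are described in [BT11]. For superlinear and sublinear reinforcement, see [CT17] and [Q26].

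In this paper we ask how fast the degrees of a tree must grow for the walk to escape. If each vertex at level $n$ has $K_n$ children, the walk has a positive probability of never stepping back exactly when $\sum_n1/K_n<\infty$. The natural guess is that the range is almost surely finite otherwise. We recall this guess as one of the open problems of [V01, Section 4]; nothing below depends on its exact wording. We know of no earlier result in the gap between bounded degrees and summable $1/K_n$.

Our main result, Theorem 1.1, disproves the guess and places the transition at $K_n=(\log n)^{1+o(1)}$, on arbitrary trees. Theorem 1.2 narrows the window on spherically symmetric trees.

The proof of transience uses Rubin's continuous-time embedding [D90], in the form given for VRRW by Tarrès [T11]. It reads the weights as Yule processes, as is done for edges in [ST15]. Each newly entered subtree is treated as a fresh chance to escape, as in [Co06, CHK]. The main new step is a deterministic inequality which shows that a trap among vertices of degree $k$ has probability smaller than $e^{-Ak}$ for every $A$.

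The proof of localization ends on the star-shaped trap of [PV99, V01], whose cost we estimate as a function of the degree. To reach the star cheaply, we follow a special solution of the differential equation associated with VRRW in [P92, B97].

### 1.1 The model

Let $\mathcal G$ be an infinite, locally finite tree with root $\varrho$. We write $|v|$ for the level of $v$, $d_v$ for its number of children, and $\mathcal G_v$ for the subtree formed by $v$ and its descendants. The walk starts at $X_0=\varrho$, and the *weight* of $v$ at time $t$ is
$$Z_t(v)=1+\#\{0\le s\le t:X_s=v\}.$$
Given the past, $X_{t+1}$ is a neighbour $u$ of $X_t$ chosen with probability proportional to $Z_t(u)$. We write $Z(v)$ for the current weight, and say that a vertex is *discovered* at its first visit. The $m$-fold iterated logarithm is denoted by $\log^{(m)}$.

**Theorem 1.1.**

1. *If there is $\varepsilon>0$ such that $d_v\ge\varepsilon\log|v|$ whenever $|v|$ is large, then with positive probability every vertex is visited finitely often.*
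2. *If $\max_{|v|=n}d_v=o(\log n/\log^{(3)}n)$, then the range is almost surely finite.*

The tree is *spherically symmetric* if $d_v=K_{|v|}$ depends only on the level.

**Theorem 1.2.** *Let $\mathcal G$ be spherically symmetric. If, for some $m$, we have $2\le K_n\le\log n/\log^{(m)}n$ for all large $n$, then the range is almost surely finite.*

**Corollary 1.3.** *For $K_n=\lceil(\log(n+3))^\beta\rceil$ with $\beta\ge0$, the range is almost surely finite if and only if $\beta<1$.*

**Remark 1.4.** By [V01], "positive probability" in Theorem 1.1(1) cannot be improved to "almost surely".

**Remark 1.5.** Together, the theorems show that the transition does not occur at $c\log n$ for any $c>0$, nor at $\log n/\log^{(m)}n$ for any $m$. We do not identify the remaining slowly growing factor.

Here is a heuristic for the iterated logarithms. A trapped walk settles on a star. The centre has about $K$ minor neighbours, which keep a share $\theta$ of the visits and through which the walk may leak. Preventing the leaks costs about $e^{-K\theta\log K}$, while forcing the share down to $\theta$ costs $\theta^K$. The best compromise costs $e^{-K\log\log K}$. However, two stars can merge into a new one whose minor share is already tiny, and each round of merging adds one logarithm. No bounded number of rounds brings the cost down to $e^{-O(K)}$.

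Section 2 proves Theorem 1.1(1). Section 3 proves Theorems 1.1(2) and 1.2.

## 2 Proof of transience

Put $k_0=1$ and $k_n=\max\{1,\lfloor\varepsilon\log n\rfloor\}$. For a constant $M\ge4$ to be chosen, let
$$\sigma=\inf\{t:Z_t(X_t)\ge Mk_{|X_t|}\}.$$
It suffices to show that $\mathbb P(\sigma=\infty)>0$.

In Sections 2.1–2.4, $o$ is a vertex discovered before $\sigma$, its level is large in terms of the fixed constants, and $k=k_{|o|}$. We condition on the history up to the discovery of $o$ and restart time there. Every vertex of $\mathcal G_o$ has at least $k$ children.

### 2.1 Failed descents

When the walk leaves $w\in\mathcal G_o$ for the first time, it steps to a child with probability $\pi_w=d_w/(d_w+b)$, where $b$ is the weight of the parent of $w$. Before $\sigma$ we have $\pi_w\ge1/(M+1)$.

Let $\Pi_t$ be the sum of $\pi_w$ over the first departures made by time $t$. Let $h_t=|X_t|-|o|$ if $X_t\in\mathcal G_o$, and $h_t=0$ otherwise.

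**Lemma 2.1.** *For $a>0$, with probability at least $1-2e^{-a}$, we have $\Pi_t\le5a+3h_t$ for all $t\le\sigma$.*

*Proof.* Call a vertex *firstborn* if it is entered at the first departure from its parent, the parent being in $\mathcal G_o$. Let $E_t$ count the firstborn vertices. Since $\exp(0.6\,\Pi_t-E_t)$ is a supermartingale, we have $E_t\ge0.6\,\Pi_t-a$ for all $t$, except with probability $e^{-a}$.

Set $j=20(M+1)$. Suppose that the walk is at a firstborn $w$, has never left $\mathcal G_w$ since entering it, and has discovered fewer than $j$ children of $w$. First reveal whether the next step goes to a discovered child. If it does not, call the step a *trial*.

The parent of $w$ has weight $2$, so a trial leads to it with conditional probability at most $4/k$. Let $U_t$ count the trials that do so. Then $\exp(U_t-\frac8k\#\{\text{trials}\})$ is a supermartingale, and there are at most $jE_t$ trials. Hence $U_t\le E_t/4+a$ for all $t$, except with probability $e^{-a}$.

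At most $h_t$ firstborn vertices $w$ satisfy $X_t\in\mathcal G_w$. Any other one is either counted by $U_t$ or has $j$ children from which the walk has departed. These children contribute at least $20$ to $\Pi_t$. Thus $E_t\le h_t+U_t+\Pi_t/20$. The three inequalities give $0.4\,\Pi_t\le1.75a+h_t$. ∎

**Corollary 2.2.**

1. *If the parent of $o$ has weight $2$, then with probability at least $1/2$ the walk takes $20$ steps down and then keeps $h_t\ge3$ for all $t\le\sigma$.*
2. *For large $n$, given any history that has not reached level $n$, the expected number of vertices of level $n$ discovered before $\sigma$ is at most $2M+2$.*

*Proof.* The first $20$ steps go down with probability at least $1-40/k$, and then $\Pi\ge19$. Lemma 2.1 with $a=2$ gives (1).

A vertex discovered before $\sigma$ steps to a child with probability at least $1/(M+1)$, and (1) applies to that child. So each discovery at level $n$ is the last one before $\sigma$ with conditional probability at least $1/(2M+2)$. ∎

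### 2.2 A continuous-time construction

Let the walk jump to each neighbour $u$ at rate $Z(u)$. Its jump chain is the VRRW. Let $T_v(t)$ be the time spent at $v$ since the discovery of $o$, and put $S_v=\sum_{u\sim v}T_u$. The jumps into $v$ have compensator $\int Z(v)\,dS_v$.

We use Meyer's theorem [M71]. It states that counting processes $N_1,\dots,N_r$ with no common jumps and continuous compensators $B_i$ can be written as $N_i=P_i\circ B_i$, possibly on a larger space, where the $P_i$ are independent Poisson processes of rate one. We need two consequences.

**(C1)** There are i.i.d. $\xi_i\ge0$ with $\mathbb Ee^{\xi_i/2}<\infty$ such that, at all times,
$$N_i\le2B_i+\xi_i,\qquad B_i\le2N_i+2\xi_i.$$
Indeed, take $\xi_i=\sup_s\max\{P_i(s)-2s,\ s/2-P_i(s)\}$.

**(C2)** Suppose that $dB_i=(z+N_i)\,dS_i$, with $z\in\{1,2\}$ and $S_i$ continuous, nondecreasing and started at $0$. Then $z+N_i=Y_i\circ S_i$ for independent Yule processes $Y_i$. Hence
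$$V_ie^{S_i}\le z+N_i\le W_ie^{S_i},$$
where $V_i$ and $W_i$ are the infimum and supremum of the martingale $e^{-s}Y_i(s)$. Its limit has a Gamma law, so $V_i>0$ almost surely and, by Doob's inequality, $\mathbb Ee^{W_i/2}<\infty$.

We also use an elementary fact. If $B,B'$ are continuous, nondecreasing and start at $0$, if $B\le B'+b$ at all times, and if $\varphi\ge0$ is nonincreasing, then
$$\int_0^t\varphi\,dB\le\int_0^t\varphi\,dB'+b\,\varphi(0).\tag{2.1}$$
This follows by writing $\varphi$ as a mixture of indicators of initial intervals.

### 2.3 A deterministic bound

**Lemma 2.3.** *For every $D$ there is $\Theta<\infty$ with the following property. On a finite tree rooted at $o$, let $T_v$ be continuous nonnegative functions with $T_v(0)=0$, and let $\epsilon_v\ge0$ have sum at most $D$. Suppose that, for every $v\ne o$ and every neighbour $y$ of $v$, at all times,*
$$T_v\le\epsilon_v\exp\Big(\sum_{u\sim v,\ u\ne y}T_u\Big).\tag{2.2}$$
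*Then $\sum_{v\ne o}T_v\le\Theta$ at all times.*

*Proof.* Repeatedly choose a deepest vertex whose remaining subtree has $\epsilon$-mass above $1/3$. Put this vertex in a set $B$ and delete its subtree. This ends after at most $3D$ steps. Add $o$ to $B$. Every component of the complement of $B$ now has mass at most $1/3$.

Next, as long as some vertex outside $B$ has two neighbours in $B$, add it to $B$. On a tree, each addition reduces the number of components of $B$. So in the end $|B|\le6D+1$.

Let $u(t)$ be the sum of $T_v(t)$ over one component of the complement. For $v$ in this component, apply (2.2) with $y$ its neighbour in $B$, if it has one. This gives $u\le e^u/3$, so $u$ never equals $1$. By continuity $u<1$, and therefore $\sum_{v\notin B}T_v\le eD$.

Finally, list $B\setminus\{o\}$ in order of decreasing depth, and apply (2.2) with $y$ the parent. The partial sums $s_i$ of the $T_v$ along this list satisfy $s_{i+1}\le s_i+De^{eD+s_i}$. There are at most $6D$ steps. ∎

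### 2.4 Traps are superexponentially rare

**Proposition 2.4.** *For every $A\ge1$ there is $M$ such that, if $|o|$ is large enough,*
$$\mathbb P(\sigma<\infty,\ X_\sigma\text{ is a grandchild of }o)\le ke^{-Ak}.$$

*Proof.* The constants $c,C$ in this proof depend only on $A$, and in particular not on $M$.

Call $v\in\mathcal G_o$ *light* while $Z(v)\le k/2$, and *heavy* afterwards. Put $L=\lfloor\sqrt k\rfloor$. Let $\tau$ be the first time at which $\sigma$ occurs, or $k^2$ vertices of $\mathcal G_o$ have been discovered, or $L$ of them are heavy. All processes are stopped at $\tau$. Let $\ell_v$ be the total time spent at $v$ while it is light.

We index vertices in the order in which they are discovered or become heavy, so that (C1) and (C2) apply to the processes below.

*Step 1: a good event.* Outside an event of probability $ke^{-Ak}$, the following four statements hold.

**(E1)** The conclusion of Lemma 2.1 holds with $a=Ak$.

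**(E2)** Each discovered $v\in\mathcal G_o\setminus\{o\}$ satisfies $Z_t(v)\le W_ve^{S_v(t)}$, and any $L$ of the variables $W_v$ have sum at most $Ck$.

Here we apply (C2) from the discovery of $v$. There are at most $k^{2L}=e^{o(k)}$ choices of $L$ vertices, so the exponential Markov inequality suffices.

**(E3)** Once $y$ is heavy, the total weight $G_y$ of its light children satisfies $G_y\ge ck\,e^{T_y-\ell_y}$.

Indeed, when $y$ becomes heavy it has at least $k/2$ undiscovered children. Apply (C2) to $\lceil k/2\rceil$ of them from that moment. Each then has weight at least $Ve^{T_y-\ell_y}$, with its own copy of $V$. For small $\delta=\delta(A)$, at least $k/4$ of these copies exceed $\delta$, except with probability $2^k\mathbb P(V\le\delta)^{k/4}\le e^{-Ak}$. At most $L$ of the children are heavy, and there are at most $L$ vertices $y$ to consider.

**(E4)** In each of the following families, the variables $\xi$ given by (C1) have sum at most $Ck$:

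- (a) the process counting discoveries made from light vertices;
- (b) the process counting departures from $o$;
- (c) for each heavy $y$, the jumps from $y$ to its light children, and those from its light children to $y$, counted once $y$ is heavy;
- (d) for each edge with two heavy endpoints, the jumps in each direction, counted once both are heavy.

This holds because each family has at most $2L$ members.

Assume from now on that (E1)–(E4) hold and that $X_\sigma$ is a grandchild of $o$. We derive a contradiction.

*Step 2: the time at light vertices.* By (E1), $\Pi_\sigma\le Ck$. So at most $(M+1)Ck+1<k^2$ vertices of $\mathcal G_o$ are discovered by time $\sigma$.

A vertex discovered from a light parent has $\pi_w\ge1/2$, so there are at most $Ck$ such discoveries. They occur at rate at least $k/2$ whenever the walk is at a light vertex. By (E4a),
$$\sum_v\ell_v\le C.\tag{2.3}$$
Similarly, $o$ is left at rate at least $k$ and at most $Mk$ times. By (E4b), $T_o\le2M+C$.

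*Step 3: leaks from a heavy vertex.* Let $y$ be heavy. We claim that, integrating over the times at which it is heavy,
$$J_y:=\int\frac{k\,e^{T_y}}{Z(y)}\,dT_y\le C.\tag{2.4}$$

Let $\Lambda_y$ be the time spent at light children of $y$. The two processes in (E4c) have compensators $\int G_y\,dT_y$ and $\int Z(y)\,d\Lambda_y$. Every jump from $y$ to a light child is matched by the jump back, unless the walk has not yet returned or the child has meanwhile become heavy. There are at most $L+1$ such exceptions. Hence, at all times,
$$\int G_y\,dT_y\le4\int Z(y)\,d\Lambda_y+Ck.$$
Apply (2.1) with $\varphi=1/Z(y)\le2/k$. By (2.3), we get $\int G_y\,dT_y/Z(y)\le C$. Now (E3) and (2.3) give (2.4).

*Step 4: inequality (2.2).* Let $v\ne o$ and $y\sim v$ be discovered vertices of $\mathcal G_o$. Fix $t\le\tau$ and put $F=\exp(S_v(t)-T_y(t))\ge1$. By (E2),
$$Z_s(v)\le W_vF\,e^{T_y(s)}\qquad(s\le t).\tag{2.5}$$
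We split $T_v(t)$ into three parts.

- The time at $v$ while $v$ is light is at most $\ell_v$.
- While $v$ is heavy and $y$ is light, (2.5) gives $1\le W_vFe^{\ell_y}/Z(v)$. This part is therefore at most $W_vFe^{\ell_y}J_v/k\le CW_vF/k$.
- Once both are heavy, the numbers of crossings of the edge in the two directions differ by at most one. By (C1),
$$\int Z(y)\,dT_v\le4\int Z(v)\,dT_y+b_{vy},$$
where $b_{vy}=2+2\xi+2\xi'$ involves the two variables of (E4d) attached to this edge. By (2.1) and (2.5), this part is at most
$$4\int\frac{Z(v)}{Z(y)}\,dT_y+\frac{2b_{vy}}k\le\frac{4W_vFJ_y}{k}+\frac{2b_{vy}}k.$$

Thus (2.2) holds on the discovered part of $\mathcal G_o$, with
$$\epsilon_v=\ell_v+\frac Ck\,\mathbf 1_{\{v\text{ heavy at }\tau\}}\Big(W_v+\sum_{y\sim v,\ y\text{ heavy at }\tau}b_{vy}\Big).$$
By (2.3), (E2) and (E4d), $\sum_{v\ne o}\epsilon_v\le C$. Lemma 2.3 now gives $\sum_{v\ne o}T_v(\tau)\le\Theta$, where $\Theta$ depends only on $A$.

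*Step 5: the contradiction.* Every heavy $v\ne o$ has $W_v\ge\frac k2e^{-\Theta-T_o}$. By (E2) and the bound on $T_o$, the number of heavy vertices is bounded in terms of $A$ and $M$. It is therefore less than $L$, and $\tau=\sigma$.

The vertex $X_\sigma$ is not adjacent to $o$, so (E2) gives $Z_\sigma(X_\sigma)\le Cke^\Theta$. This contradicts the definition of $\sigma$ if we choose $M>Ce^\Theta$. ∎

### 2.5 Conclusion and proof of Theorem 1.1(1)

Take $A=\max\{1,2/\varepsilon\}$ and $M$ as in Proposition 2.4. Condition on the event, of positive probability, that the walk goes straight down to a given vertex at a large level $n_0$.

By Corollary 2.2(1), with probability at least $1/2$, either $\sigma=\infty$ or $|X_\sigma|\ge n_0+3$. In the second case, $X_\sigma$ is a grandchild of a vertex of level $n>n_0$ discovered before $\sigma$. By Corollary 2.2(2) and Proposition 2.4, this case has probability at most
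$$(2M+2)\sum_{n>n_0}k_ne^{-Ak_n}.$$
For large $n_0$ this is below $1/4$. Hence $\mathbb P(\sigma=\infty)>0$. ∎

## 3 Proof of localization

We first reduce both localization statements to a bound on the cost of a trap. We then construct the traps. Time is discrete again.

### 3.1 General statements

**Proposition 3.1.** *Let $K$ be large. Suppose that the walk has just discovered $w$, whose parent has weight at most $H$.*

1. *Suppose that $w$ has a descendant four levels below it, and that all vertices of $\mathcal G_w$ within distance $5$ of $w$ have at most $K$ children. Then the walk stays among these vertices forever with conditional probability at least*
$$(H+K)^{-1}\exp(-CK\log^{(2)}K).$$
2. *Fix $m\ge4$. Suppose that $\mathcal G$ is spherically symmetric, with $2\le K_n\le K$ for $|w|\le n\le|w|+m+4$. Then the walk stays forever in $\mathcal G_w$, within distance $m+4$ of $w$, with conditional probability at least*
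$$(H+K)^{-1}\exp(-C_mK\log^{(m)}K).$$

We will use the following urn identity twice. Suppose that the walk steps from a vertex $v$ of weight $n$ to a neighbour $z$. Let $R$ be the total weight of the other neighbours of $z$, and suppose that the walk is sent straight back to $z$ from each of them. The number $g$ of these *round trips* made before returning to $v$ satisfies
$$\mathbb Eg=\sum_{i\ge1}\prod_{l=0}^{i-1}\frac{R+l}{R+l+n}=\frac R{n-1}.\tag{3.1}$$

Call a vertex *late* if its parent has weight at least $H$ at its discovery, and *early* otherwise. The next lemma is a quantitative form of the urn comparisons in [PV99].

**Lemma 3.2.** *Suppose that $z$ and its children have at most $K$ children each. Given the history up to a late discovery of $z$, a grandchild of $z$ is ever visited with probability at most $CK^2/H$.*

*Proof.* Let $v$ be the parent of $z$, and let $n_0\ge H$ be its weight at the discovery. Except with probability $K/H$, the walk returns to $v$ at once.

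Index the later departures from $v$ by its weight $n>n_0$. Before departure $n$, let $N_n\ge n-1$ be the total weight of the neighbours of $v$. Put $\alpha_n=Z(z)/N_n$, and let $R_n$ be the total weight of the children of $z$. Initially $\alpha\le2/H$ and $R\le K$. We stop when $\alpha_n>1/2$, when a grandchild of $z$ is reached, or when $v$ is left for good.

By (3.1), $R_n$ increases in conditional mean by at most $\alpha_nR_n/(n-1)$. So the stopped process satisfies $\mathbb ER_n\le CK(n/n_0)^{1/2}$.

The choice of a neighbour of $v$ is a Pólya step, which preserves the mean of $\alpha_n$. Further visits to the other neighbours of $v$ lower $\alpha_n$, and each visit to a child of $z$ raises it by at most $1/N_n$. So $\alpha$ exceeds $1/2$ with probability at most
$$\frac4H+2\sum_{n>n_0}\frac{\mathbb ER_n}{(n-1)^2}\le\frac{CK}H.$$

Each visit to a child of $z$ is followed by a step to a grandchild with probability at most $K/Z(z)$. So departure $n$ leads to a grandchild with conditional probability at most
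$$\alpha_n\cdot\frac{R_n}{n-1}\cdot\frac K{Z(z)}\le\frac{KR_n}{(n-1)^2}.$$
The expectations of these terms sum to at most $CK^2/H$. ∎

*Proof of Theorems 1.1(2) and 1.2, given Proposition 3.1.* In Theorem 1.2 we may assume $m\ge4$. Let $N\to\infty$ and put $H=N^{1/4}$. Let $K$ be the larger of $\lceil\sqrt{\log N}\rceil$ and the maximal number of children at levels up to $2N$.

Then $K\le\log N$. The hypotheses give $K\log^{(2)}K=o(\log N)$ in Theorem 1.1(2), and $K\log^{(m)}K=o(\log N)$ in Theorem 1.2. In both cases the relevant bound in Proposition 3.1 is at least $N^{-1/3}$.

Consider a path $\varrho=v_0,\dots,v_N$ down the tree. If the walk reaches $v_N$ and more than $N/2$ of these vertices are late, then at least $N/4-1$ late ones have indices of the same parity and at most $N-2$. Apply Lemma 3.2 to them in succession, and sum over paths and sets of indices. The probability that this happens for some path is at most
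$$K^N2^N(CK^2/H)^{N/4-1}\longrightarrow0.$$

Outside this event, a walk that reaches level $N$ makes at least $N/3$ early discoveries, at levels at most $N$, to which Proposition 3.1 applies. After each of them, with conditional probability at least $N^{-1/3}$, it makes only $K^{O(1)}=N^{o(1)}$ further discoveries. Looking at these early discoveries at intervals longer than this number, we find that there are $N/3$ of them with probability at most
$$(1-N^{-1/3})^{N^{1-o(1)}}\longrightarrow0.$$
So the probability of reaching level $N$ tends to zero. ∎

### 3.2 Trapping on a star

Fix a vertex $x$ and two of its neighbours $y_1,y_2$. Call its other neighbours *minor*. A vertex at distance $2$ from $x$ lies *behind* the neighbour of $x$ to which it is adjacent. For $u$ at distance $1$ or $2$ from $x$, let $R(u)$ be the total weight of the neighbours of $u$ that are further from $x$. Put $\theta=(\log K)^{-2}$.

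**Lemma 3.3.** *Let $K$ be large and $d_x\le K$. Suppose that the walk is at $x$, put $n_0=Z(x)$, and assume that for some $Q\ge1$:*

- *(a) $K\le\theta n_0$;*
- *(b) of the total weight of the neighbours of $x$, each $y_i$ has a share of at least $0.45$, and the minor neighbours together have a share of at most $\theta$;*
- *(c) $R(u)\le2K$ if $u$ is minor or lies behind a minor neighbour;*
- *(d) $R(y_i)\le\theta^2n_0/Q$, and $R(u)\le QK$ if $u$ lies behind $y_i$.*

*Then the walk stays within distance $2$ of $x$ forever with conditional probability at least $e^{-CK}$.*

*Proof.* Let $\mathbb P'$ be the law of the walk that is sent straight back from distance $2$. The probability in question equals $\mathbb E'e^{-\Gamma}$, where $\Gamma$ is the sum of $\log(1+R(u)/Z(z))$ over all round trips $z\to u\to z$ with $z\sim x$.

Index the excursions from $x$ by its weight $n\ge n_0$. The neighbours of $x$ have total weight $N_n\ge n$. Split them into three groups: group $0$ consists of the minor neighbours, and group $i$ is $\{y_i\}$ for $i=1,2$. Let $\zeta$ be the first $n$ at which the share of some group differs from its initial value by more than $\theta$. Before $\zeta$, the minor share is at most $2\theta$ and the other two lie in $[0.4,0.6]$.

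Let $g_i(n)$ be the number of round trips from group $i$ during excursion $n$, multiplied by $\mathbf 1_{\{n<\zeta\}}$. Put $\rho_i=R(y_i)$ for $i=1,2$. Let $\rho_0$ be $2K$ plus the number of round trips made so far from minor neighbours, so that $R(z)\le\rho_0$ for every minor $z$.

By (3.1), before $\zeta$ the conditional mean increment of $\rho_i$ is at most the share of group $i$ times $\rho_i/(n-1)$. Hence
$$\mathbb E'\rho_0(n\wedge\zeta)\le CK\Big(\frac n{n_0}\Big)^{2\theta},\qquad \mathbb E'\rho_i(n\wedge\zeta)\le\frac{C\theta^2n_0}Q\Big(\frac n{n_0}\Big)^{0.6}\quad(i=1,2).$$
It follows that
$$\mathbb E'g_0(n)\le\frac{C\theta K}n\Big(\frac n{n_0}\Big)^{2\theta},\qquad \sum_n\frac{\mathbb E'g_0(n)}n\le C\theta^2,\qquad \sum_n\frac{\mathbb E'g_i(n)}n\le\frac{C\theta^2}Q.\tag{3.2}$$

Up to $\zeta$, the change of each share is a martingale with increments at most $1/n$, plus an error of at most $\sum_n\sum_ig_i(n)/n$. By the inequalities of Doob and Markov,
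$$\mathbb P'(\zeta<\infty)\le\frac C{n_0\theta^2}+C\theta=o(1).$$

We bound the expected contribution to $\Gamma$ of the excursions before $\zeta$ in three parts.

- A round trip from $y_i$ contributes at most $3QK/n$. By (3.2), the expected total is at most $CK$.
- A round trip from a minor neighbour contributes at most $\log(1+2K)$. By (3.2), those with $n\le K^4$ have expected total at most $C\theta K(\log K)^2=CK$.
- For $n>K^4$, the conditional expected contribution of the minor neighbours is at most
$$\sum_{z\text{ minor}}\frac{Z(z)}{N_n}\cdot\frac{R(z)}{n-1}\cdot\frac{2K}{Z(z)}\le\frac{CK^2\rho_0}{n^2}.$$
The expected total is at most $CK^3\sum_{n>K^4}n^{2\theta-2}\le C$.

So, with $\mathbb P'$-probability at least $1/2$, we have $\zeta=\infty$ and $\Gamma\le CK$. ∎

### 3.3 Application to general trees

*Proof of Proposition 3.1(1).* Choose a vertex $x$ three levels below $w$ that has a child $y_2$, and let $y_1$ be the parent of $x$. The walk goes straight to $x$ with probability at least $(H+K)^{-1}(K+2)^{-2}$.

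Put $b=\lceil K(\log K)^5\rceil$ and $J=2b-3$. Require the walk to make $J$ excursions $x\to y_i\to x$, in any order, ending with $Z(y_1)=Z(y_2)=b$. Summing over the orders, the choices made at $x$ contribute at least
$$\binom J{b-1}\frac{((b-1)!)^2}{\prod_{i=1}^J(K+2+i)}\ge\binom{J+K+2}{J}^{-1}.$$
The returns to $x$ contribute at least
$$\prod_{i=1}^J\frac i{i+2K}=\binom{J+2K}J^{-1}.$$
Both bounds are at least $\exp(-CK\log^{(2)}K)$. Lemma 3.3 now applies with $Q=2$. ∎

### 3.4 Application to spherically symmetric trees

We prove Proposition 3.1(2). The constants now depend on $m$. As before, the walk first goes straight to a vertex $x$ three levels below $w$.

Choose a complete binary subtree of height $m$ rooted at $x$. Its leaves have height $0$, and $x$ has height $m$. The *cloud* of one of its vertices is the set of its neighbours outside the binary subtree.

Consider the confined walk that is sent straight back from every cloud vertex. Collapsing each nonempty cloud to a single leaf turns it into a VRRW on a finite tree $\mathcal F$ with at most $2^{m+2}$ vertices. To pass from the confined walk to the true one, each visit to the cloud of $v$ costs a factor of at least
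$$\frac{Z(v)}{Z(v)+2K}\ge e^{-2K/Z(v)}.\tag{3.3}$$

#### 3.4.1 The initial weights

For a constant $p=p(m)\ge1$ chosen below, set
$$w_m=(\log K)^{-p},\qquad w_j=\big(\log(1/w_{j+1})\big)^{-p}\quad(2\le j<m),\qquad w_1=w_0=1.$$
Then $\log(1/w_2)\le C\log^{(m)}K$.

Fix a closed tour of $\mathcal F$ from $x$ with the following numbers of crossings in each direction: $\lceil w_jK\rceil$ for each edge between heights $j$ and $j-1$, and $\lceil w_mK\rceil$ for each cloud edge.

The tour has $O(K)$ steps, and all weights remain $O(K)$. If it enters $v$ exactly $n_v$ times, its confined probability is at least $\prod_vn_v!/(CK)^{n_v}\ge e^{-CK}$. The factors (3.3) have product at least $(1+2K)^{-Cw_mK}\ge e^{-CK}$.

Let $Kz_v(0)$ be the weight of $v\in\mathcal F$ after the tour. By spherical symmetry, $z_v(0)$ has a common value $a_j(0)$ on the vertices of height $j$, and a common value $c_j(0)$ on their clouds. For large $K$,
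$$w_j\le a_j(0)\le5w_j,\qquad c_j(0)\in\{0\}\cup[w_m,3],$$
where $0$ stands for an empty cloud.

#### 3.4.2 A cascade of stars

Solve $\dot z_v=z_v\sum_{u\sim v}z_u$ on $\mathcal F$ from this initial condition. By symmetry the system reads
$$\dot a_j=a_j(2a_{j-1}+a_{j+1}+c_j),\qquad\dot c_j=c_ja_j,$$
with $a_{-1}=a_{m+1}=0$. Put $T_j(s)=\int_0^sa_j$ and $U_j(s)=\int_0^sc_j$, so that
$$a_j=a_j(0)\,e^{2T_{j-1}+T_{j+1}+U_j},\qquad c_j=c_j(0)\,e^{T_j}.\tag{3.4}$$
Let $\Sigma=\sum_vz_v$. Stop at the time $s_*$ at which $\Sigma=(\log K)^q$, for a constant $q$.

**Lemma 3.4.** *One can choose $p$ and $q$, depending only on $m$, so that for large $K$ we have $s_*\asymp1$ and $\sum_jU_j(s_*)\le C\log^{(m)}K$. Moreover, any weights $Kz_v(s_*)+O(1)$ on $\mathcal F$ satisfy the hypotheses of Lemma 3.3, with $y_1,y_2$ the two chosen children of $x$.*

*Proof.* Put $f_{uv}(s)=\int_0^sz_uz_v$. Then
$$z_v=z_v(0)+\sum_{u\sim v}f_{uv},\tag{3.5}$$
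and in particular $z_v\le5+\sum_{u\sim v}z_u$.

If the largest $z_v$ is at least $10$, this gives $\dot\Sigma\ge z_v^2$. Otherwise $\Sigma\le C$ and $\dot\Sigma\ge a_0a_1\ge1$. Thus $c\Sigma^2\le\dot\Sigma\le\Sigma^2$. It follows that $s_*\asymp1$, and that we may bound $ds$ by $C\,d\Sigma/\Sigma^2$ in integrals. Since $a_j$ is increasing and at most $\Sigma$,
$$T_j(s)\le C\int_1^\infty\frac{\min\{a_j(s),r\}}{r^2}\,dr\le C+C\log^+a_j(s).\tag{3.6}$$
The constants so far do not depend on $p$ or $q$.

*Two bounds on $T_j$.* From (3.4) and $a_{j+1}\le\Sigma$,
$$e^{T_j}\le(\Sigma/w_{j+1})^{1/2}\qquad(j<m).\tag{3.7}$$
We claim that, for some $\gamma=\gamma(m)\in(0,1]$,
$$e^{T_j}\le e+Cw_j^\gamma\,\Sigma\qquad(1\le j\le m).\tag{3.8}$$
For $j=1$ this follows from $e^{T_1}\le a_0$.

Let $j\ge2$, and suppose that $T_j$ reaches $1$, at time $s_j$. Up to $s_j$, every $T_i$ with $i>j$ stays below $1$. Indeed, at the first time one of them equals $1$, (3.4) would give $T_i\le Cw_i<1$. Hence $a_j\le Cw_je^{2T_{j-1}}$ up to $s_j$, and so
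$$1=T_j(s_j)\le Cw_je^{2T_{j-1}(s_j)}.$$
By (3.6), this forces $a_{j-1}(s_j)\ge cw_j^{-\gamma}$. After $s_j$ we have $\Sigma\ge a_{j-1}\ge a_{j-1}(s_j)e^{T_j-1}$, which proves (3.8). We now fix $p=3/\gamma$.

*The clouds.* We have $U_j\le C\int e^{T_j}\,d\Sigma/\Sigma^2$. By (3.7), $U_0\le C$. For $1\le j<m$, use (3.8) while $\Sigma\le1/w_{j+1}$ and (3.7) afterwards. This gives
$$U_j\le C+Cw_j^\gamma\log(1/w_{j+1}).$$
The right side is at most $C\log^{(m)}K$ for $j=1$, and is bounded for $j\ge2$. Finally $w_m^\gamma=(\log K)^{-3}$, so (3.8) gives $U_m(s_*)\le C$ and
$$c_m\le C+C(\log K)^{-3}\,\Sigma.\tag{3.9}$$

*The final state.* The exponents $C$ in this part do not depend on $q$. We show by induction that, for $j\le m-2$,
$$a_j\le(\log K)^C\,\Sigma^{1/2},\qquad e^{T_j}\le(\log K)^C.$$
The first bound follows from (3.4), using the induction hypothesis for $T_{j-1}$, (3.7) for $T_{j+1}$, and the bound on $U_j$. The second follows by integrating $\min\{\Sigma,(\log K)^C\Sigma^{1/2}\}$ against $d\Sigma/\Sigma^2$.

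Together with (3.4) and (3.7), this yields
$$a_j\le(\log K)^C\ \ (j\le m-3),\qquad c_j\le(\log K)^C\ \ (j\le m-2),$$
$$a_{m-2}+c_{m-1}\le(\log K)^C\,\Sigma^{1/2}.$$

Take $q$ large. At time $s_*$, all but $o(\Sigma)$ of the weight then lies on $x,y_1,y_2$. By (3.5), the two sides of the bipartition of $\mathcal F$ gain the same weight. Hence $a_m\sim\Sigma/2$ and $a_{m-1}\sim\Sigma/4$.

This gives hypothesis (a) of Lemma 3.3, and with (3.9) it gives (b). Hypothesis (c) holds because the vertices concerned have at most $K$ children, and the weights that enter $R(u)$ are $1$, or $2$ on the path from $w$ to $x$. The last two displays give (d), with $Q=(\log K)^C$, once $q$ is large enough. ∎

#### 3.4.3 Following the solution

Split $[0,s_*]$ into $\lceil\sqrt K\rceil$ intervals $[t_i,t_{i+1}]$ of equal length $\Delta$. For each edge $uv$ of $\mathcal F$, set
$$n^i_{uv}=\lfloor Kf_{uv}(t_{i+1})\rfloor-\lfloor Kf_{uv}(t_i)\rfloor.$$
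All the $z_v$ lie between $w_m$ and $(\log K)^q$. Therefore, with $\delta=K^{-2/5}$,
$$n^i_{uv}=K\Delta\,z_u(t_i)z_v(t_i)\,(1+O(\delta)).$$

In block $i$, require the confined walk to make a closed tour from $x$ that crosses each edge $uv$ exactly $n^i_{uv}$ times in each direction. If it does so in every block, then by (3.5) the weights at the start of block $i$ are $Kz_v(t_i)+O(1)$. During the block, the transition probabilities are then within a factor $1+O(\delta)$ of
$$P_i(v,u)=\frac{n^i_{vu}}{n^i_v},\qquad\text{where } n^i_v=\sum_{u\sim v}n^i_{vu}.$$

Generate the Markov chain with kernel $P_i$ from independent lists of moves, one list at each vertex. Suppose that the first $n^i_v$ moves at each $v$ have the prescribed counts and that, for $v\ne x$, the last of them points towards $x$. Then the chain makes the required tour. Indeed, it can only run out of moves at $x$, and an unused move anywhere would force unused moves all along the path to $x$.

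A multinomial vector with integer mean is most likely to equal that mean. So the counts at $v$ are correct with probability at least $(n^i_v+1)^{-\deg v}$. Given the counts, the last move is correct with probability at least $1/n^i_v$. Thus the chain makes the tour with probability at least $K^{-C}$.

There are $O(K(\log K)^q)$ steps in all. So the confined walk completes every block with probability at least
$$\exp\big(-C\sqrt K\log K-C\delta K(\log K)^q\big)\ge e^{-K}.$$

In block $i$, the cloud of a vertex of height $j$ receives $O(K\Delta\,a_j(t_i)c_j(t_i))$ visits, while the vertex has weight of order $Ka_j(t_i)$. By Lemma 3.4, the factors (3.3) over all blocks have product at least
$$\exp\Big(-CK\sum_jU_j(s_*)\Big)\ge\exp(-CK\log^{(m)}K).$$

After the last block the walk is at $x$, and Lemma 3.3 applies by Lemma 3.4. We multiply the probabilities of the descent to $x$, the initial tour, the blocks and the final star. This proves Proposition 3.1(2), and completes the proof of Theorem 1.2. ∎
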